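# Global convergence and chaos in Fisher's infinitesimal model with selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Must a sexual population that follows Fisher's infinitesimal model in a fixed fitness landscape reach an equilibrium? For log-concave fitness with superexponential decay, we prove that it must. The equilibrium is unique and attracts every initial measure of positive mean fitness exponentially fast. This holds in every dimension, for selection of any strength, and in both continuous and discrete time. It proves a conjecture of Calvez, Poyato and Santambrogio.

For general fitness the answer is no, even when selection is arbitrarily weak. With $d\ge2$ traits, every flow on the sphere $S^{d-1}$ occurs, up to a small $C^1$ error, on an attracting invariant manifold. This gives stable cycles for $d\ge2$ and strange attractors for $d\ge4$. We also construct periodic solutions for $d=1$, and a strongly convex mortality rate with two steady states for $d\ge3$.

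## 1. Introduction

### 1.1 The models

Let $G_s$ be the centred Gaussian density on $\mathbb R^d$ with covariance $sI$. We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_1$ for the total variation norm. Fisher's reproduction operator is
$$T(\mu,\nu)(x)=\iint G_{\sigma^2}\Big(x-\frac{y+y'}2\Big)\mu(dy)\,\nu(dy'),\qquad T(\mu)=T(\mu,\mu).$$
The trait distribution $n$ is a probability measure. Selection acts through a fitness $w\ge0$ or a mortality rate $m$, in one of three standard ways:
$$\partial_tn=T(wn)-n(w)^2\,n,\tag{F}$$
$$\partial_tn=T(n)-n-\big(m-n(m)\big)n,\tag{M}$$
$$n_{k+1}=\Phi(n_k),\qquad \Phi(n)=T(wn)/n(w)^2.\tag{D}$$
Equation (F), with $w=1+a$, is Raoul's model of fecundity selection [R]. Equation (M) describes selection on mortality. In (D) generations do not overlap, and $wn_k$ solves, up to normalisation, the recursion studied in [CLP, CPS, KMP]. The value of $\sigma$ can be changed by rescaling $x$.

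### 1.2 Previous results

The known convergence results in continuous time are perturbative.

- For (F), Raoul [R] proved exponential convergence when $d=1$, $a$ is small and compactly supported, and the initial datum is close to a Gaussian and has controlled tails.
- For (M) with small $\sigma$, Calvez, Garnier and Patout [CGP] constructed steady states near local minima of $m$. Patout [P] and Guerand, Hillairet and Mirrahimi [GHM] described well-prepared solutions. Hillairet and Mirrahimi [HM] proved local stability and a conditional uniqueness theorem.

In these regimes the mean trait follows, to leading order, a gradient flow known as Lande's equation [L].

For selection of arbitrary strength, convergence was known only for (D).

- Calvez, Lepoutre and Poyato [CLP] treated Gaussian $w$ and arbitrary data.
- Calvez, Poyato and Santambrogio [CPS] treated strongly log-concave $w$ for $d=1$. Khudiakova, Maas and Pedrotti [KMP] extended this to all $d$. Both papers require the logarithm of the ratio between the datum and the equilibrium to be globally Lipschitz.

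Unconditional uniqueness of the equilibrium is conjectured in [CPS, Remark 1.4]. Convergence for general strongly convex selection and general data is posed as a problem in [CLP], which also records the global behaviour of (M) as open. Raoul [R] proposes bringing the ideas of [CPS] to continuous time. I know of no earlier example of a periodic or chaotic solution of (F) or (M).

### 1.3 New results

**Theorem 1 (global convergence).** *Let $d\ge1$ and $w=e^{-W}$. Assume that $W:\mathbb R^d\to(-\infty,\infty]$ is lower semicontinuous, convex, finite on a nonempty open set, and that $W(x)/|x|\to\infty$ as $|x|\to\infty$.*

*Then $\Phi$ has exactly one fixed point $\bar n$ among probability measures with $n(w)>0$. There is $\rho\in(0,1)$ such that, for every probability measure $n_0$ with $n_0(w)>0$,*
$$\|n_k-\bar n\|_1\le C\rho^k\ \text{ for (D)},\qquad \|n_t-\bar n\|_1\le Ce^{-(1-\rho)\bar n(w)^2t}\ \text{ for (F)},$$
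*where $C$ depends on $n_0$. If $\sigma=1$ and $W-\alpha|x|^2/2$ is convex for some $\alpha>0$, one can take $\rho=2/(1+2\beta)$, where $\beta>1/2$ solves $\beta=\alpha+2\beta/(1+2\beta)$.*

The eigenproblem $\lambda F=wT(F)$ of [CPS] is equivalent to $\Phi(n)=n$ through $n=T(F)$. So Theorem 1 proves the conjecture of [CPS] and solves the convergence problem of [CLP]. The explicit rate is that of [CPS], which is sharp for quadratic $W$. The theorem also covers fitness that is not strongly log-concave, such as truncation selection $w=\mathbf 1_K$ on a convex body $K$.

Let $E=L^1(\mathbb R^d,(1+|x|^2)dx)$ and $\mathbb S=S^{d-1}$.

**Theorem 2 (arbitrary dynamics under weak selection).** *Let $d\ge2$, let $V$ be a $C^1$ vector field on $\mathbb S$, and let $\varepsilon>0$. Consider either (F) with $w=1+a$ or (M) with $m=\varepsilon-a$.*

*There exist $a\in C_c^\infty(\mathbb R^d)$ with $0\le a\le\varepsilon$, a constant $c>0$, a vector field $\tilde V$ with $\|\tilde V-V\|_{C^1}<\varepsilon$, and a $C^1$ embedding $\iota$ of $\mathbb S$ into the probability densities of $E$, such that:*

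1. *$\iota(\theta(t))$ is a solution whenever $\dot\theta=c\tilde V(\theta)$;*
2. *$\iota(\mathbb S)$ attracts exponentially all probability densities in an $E$-neighbourhood of it;*
3. *$\iota(\theta)$ is within $\varepsilon$ of a Gaussian of covariance $2\sigma^2I$, and its mean is a positive multiple of $\theta$.*

For $d=2$, take $V$ to be a rotation field. The result is a stable limit cycle on which the mean trait circles the origin forever. For $d\ge4$, take $V$ with a hyperbolic strange attractor, such as a suspended Plykin attractor. Such attractors persist under $C^1$ perturbations, so an open set of populations approaches a chaotic attractor.

Thus neither (F) nor (M) has a strict Lyapunov functional in general, however weak the selection. The landscapes in Theorem 2 have an almost flat ridge, on which the corrections to Lande's equation decide the motion.

The last two results show that convergence can fail for a single trait, and that Theorem 1 does not carry over to convex mortality.

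**Theorem 3.** *For $d=1$ there is a nonnegative $a\in C_c^\infty(\mathbb R)$ such that (F), with $w=1+a$, has a nonconstant periodic solution consisting of probability densities.*

**Theorem 4.** *For $d\ge3$ there is a strongly convex $m:\mathbb R^d\to[0,\infty)$ such that (M) has two distinct steady states, both positive continuous probability densities.*

The cycles in Theorem 3 bifurcate from an unstable equilibrium and use strong selection. I do not know whether stable cycles exist for $d=1$, or whether convex mortality gives uniqueness for $d\le2$.

**Sources of ideas.** Expansion over pedigrees comes from [CLP]. The backward kernel and the contraction of logarithmic gradients come from [CPS], and the role of anisotropy from [KMP]. The weighted norm in Lemma 2.3 is in the spirit of [HaM]. The Hermite structure of $T$ is used in [HM], and Schauder's theorem is applied to (M) in [BCGL]. Realisation of vector fields on invariant manifolds is a known strategy for parabolic equations [DP]. Cycles in two-locus genetics were found by Akin [A] and Hastings [H].

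## 2. Proof of Theorem 1

The time change $d\tau=n(w)^2dt$ turns (F) into $\partial_\tau n=\Phi(n)-n$, that is,
$$n_\tau=e^{-\tau}n_0+\int_0^\tau e^{s-\tau}\Phi(n_s)\,ds.\tag{F$'$}$$
The map $\Phi$ is locally Lipschitz for $\|\cdot\|_1$ on $\{n(w)>0\}$, and $n_\tau\ge e^{-\tau}n_0$. So (F′) has a unique global solution.

Take $\sigma=1$ and $G=G_1$. Since $\Phi$ is unchanged when $w$ is multiplied by a constant, assume $w\le1$. A *mixture* is a density $G*\eta$ with $\eta$ a probability measure. Put
$$\Phi(\mu_1,\mu_2)=\frac{T(w\mu_1,w\mu_2)}{\mu_1(w)\mu_2(w)}.$$

For a positive matrix or number $M$, a density is *$M$-log-concave* if it is $e^{-x\cdot Mx/2}$ times a log-concave function. We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use the standard bounds
$$\operatorname{Var}H(X)\le\mathbb E\,\nabla H\cdot M^{-1}\nabla H,\qquad \mathbb Ee^{u\cdot(X-\mathbb EX)}\le e^{u\cdot M^{-1}u/2},\tag{2.1}$$
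valid when $X$ has an $M$-log-concave law. The first is the Brascamp–Lieb inequality, and the second follows from Prékopa's theorem; see [BL].

The plan is to write each limit point of a solution as an average of log-concave densities indexed by deep pedigrees. We then show that most of these densities are nearly equal.

### 2.1 Mean fitness stays positive

**Lemma 2.1.** *Along every solution of (D) or (F′) with $n_0(w)>0$, the mean fitness $n(w)$ is bounded below by a positive constant.*

*Proof.* Write $\tilde w=G*w=e^{-\tilde W}$ and $\nu_z=w\,G(\cdot-z)/\tilde w(z)$. The function $\tilde W$ is smooth, convex and superlinear. Hence $p=\nabla\tilde W(z)$ satisfies $|p|\to\infty$ as $|z|\to\infty$.

The law $\nu_z$ is $1$-log-concave with mean $z-p$, and $D^2\tilde W=I-\operatorname{Cov}\nu_z\le I$. For $X\sim\nu_z$, Taylor's formula therefore gives
$$\tilde W(X)\le\tilde W(z)-\tfrac12|p|^2+\tfrac12|X-\mathbb EX|^2.$$
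Integrating the second bound in (2.1) against $G_{1/2}(u)$ gives $\mathbb Ee^{|X-\mathbb EX|^2/4}\le2^{d/2}$. So the convex function $\Psi=\tilde w^{-1/2}$ satisfies
$$\nu_z(\Psi)\le2^{d/2}e^{-|p|^2/4}\Psi(z)\le\tfrac12\Psi(z)+C.$$

Let $\mu=G*\eta$, so that $\mu(w)=\eta(\tilde w)$. Let $X_1,X_2$ be independent with law
$$\frac{w\mu}{\mu(w)}=\frac1{\eta(\tilde w)}\int\nu_z\,\tilde w(z)\,\eta(dz).$$
Since $\Phi(\mu)(w)=\mathbb E\,\tilde w(\frac{X_1+X_2}2)$, Jensen's inequality gives
$$\Phi(\mu)(w)^{-1/2}\le\mathbb E\,\Psi\Big(\frac{X_1+X_2}2\Big)\le\mathbb E\,\Psi(X_1)\le\frac{\eta(\tilde w^{1/2})}{2\eta(\tilde w)}+C\le\tfrac12\mu(w)^{-1/2}+C.$$
Thus $\Phi(\mu)(w)\ge\min(3\mu(w),c)$ for all mixtures $\mu$, with a fixed $c>0$. This settles (D).

For (F′), write $n_\tau=e^{-\tau}n_0+(1-e^{-\tau})\mu_\tau$ with $\mu_\tau$ a mixture. Put $\vartheta=e^{-\tau}n_0(w)/n_\tau(w)$. Then
$$\Phi(n_\tau)\ge\vartheta^2\Phi(n_0)+(1-\vartheta)^2\Phi(\mu_\tau),\qquad \mu_\tau(w)\ge(1-\vartheta)n_\tau(w).$$
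Use the first term if $\vartheta\ge1/10$ and the second otherwise. This gives $\Phi(n_\tau)(w)\ge\min(2n_\tau(w),c')$ with $c'>0$. So $n_\tau(w)$ increases whenever it is below $c'$. ∎

### 2.2 From parents to child

Fix mixtures $\mu_1,\mu_2$ such that $w\mu_1$ and $w\mu_2$ are $\beta$-log-concave, with $\beta\ge1/2$. The parents $X=(X_1,X_2)$ of a child with trait $x$ have law
$$P_x(dX)\propto G(x-Z)\,(w\mu_1)(X_1)\,(w\mu_2)(X_2)\,dX,\qquad Z=\frac{X_1+X_2}2.$$
This law is $M$-log-concave for $M=\beta I+\frac12\Pi$, where $\Pi$ is the orthogonal projection onto the diagonal of $\mathbb R^d\times\mathbb R^d$. By (2.1),
$$v(x):=\|\operatorname{Cov}_xZ\|_{\rm op}\le\frac1{1+2\beta}\le\frac12.$$
Since $-D^2\log\Phi(\mu_1,\mu_2)=I-\operatorname{Cov}_xZ$, it follows that
$$\Phi(\mu_1,\mu_2)\text{ is }\tfrac{2\beta}{1+2\beta}\text{-log-concave}.\tag{2.2}$$

**Lemma 2.2.** *If $H$ is smooth with bounded gradient on $\mathbb R^{2d}$, then*
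$$|\nabla_x\mathbb E_xH|^2\le\frac{v(x)(1-v(x))}\beta\,\mathbb E_x|\nabla H|^2\le\frac2{(1+2\beta)^2}\,\mathbb E_x|\nabla H|^2.$$

*Proof.* Fix a unit vector $e$. Put $\ell=e\cdot Z$ and $v_e=\operatorname{Var}_x\ell$. Then $\partial_e\mathbb E_xH=\operatorname{Cov}_x(H,\ell)$, and by (2.1),
$$\operatorname{Cov}_x(H,\ell)^2\le v_e\,\mathbb E_x\nabla H\cdot M^{-1}\nabla H.$$
By the Riesz representation theorem there is a vector field $\zeta\in L^2(P_x)$ such that, for all $H$,
$$\operatorname{Cov}_x(H,\ell)=\mathbb E_x\nabla H\cdot\zeta,\qquad \beta\,\mathbb E_x|\zeta|^2+\tfrac12\mathbb E_x|\Pi\zeta|^2\le v_e.$$
Take $H=\ell$. The vector $\nabla\ell$ lies on the diagonal and $|\nabla\ell|^2=1/2$, so $v_e^2\le\frac12\mathbb E_x|\Pi\zeta|^2$. Hence $\beta\,\mathbb E_x|\zeta|^2\le v_e(1-v_e)$. The lemma follows from Cauchy–Schwarz, since $v(1-v)$ increases on $[0,1/2]$. ∎

Let $\mathcal K$ be the set of $\frac12$-log-concave mixtures. By (2.2), $\Phi(\mathcal K,\mathcal K)\subset\mathcal K$. Let $\mathcal K_R$ consist of the elements whose mean has norm at most $R$. Their covariances are at most $2I$, so their mixing measures are tight. Hence $\mathcal K_R$ is compact in $L^1$.

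For $\mu_1,\mu_2\in\mathcal K$ and smooth $h_1,h_2$ with bounded gradients, put
$$h(x)=\mathbb E_x[h_1(X_1)+h_2(X_2)].\tag{2.3}$$
Lemma 2.2 with $\beta=1/2$ gives
$$|\nabla h(x)|^2\le r(x)\,\mathbb E_x\frac{|\nabla h_1(X_1)|^2+|\nabla h_2(X_2)|^2}2,\qquad r=4v(1-v)\le1.\tag{2.4}$$

**Lemma 2.3.** *For each $R$ there are $\delta>0$ and $\rho\in(0,1)$ with the following property. Put $[h]=\sup_x|\nabla h(x)|/\sqrt{1+\delta|x|^2}$. If $\mu_1,\mu_2\in\mathcal K_R$, the function (2.3) satisfies $[h]\le\rho\max([h_1],[h_2])$.*

*Proof.* We first show that $r(x)<1$. Write $P_x=e^{-U}\gamma$, where $\gamma$ is the centred Gaussian with inverse covariance $\frac12(I+\Pi)$. The function $U$ is convex, and it tends to infinity because $W$ is superlinear.

Under $\gamma$, the variable $\ell=e\cdot Z$ has variance $1/2$. So its density under $P_x$ is $f(t)=\varphi(t)e^{-t^2}$, where $\varphi$ is log-concave and vanishes at $\pm\infty$.

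Let $g$ be the Gaussian density with variance $1/2$ and the same mean as $f$. Then $f\ne g$ and $f/g$ is log-concave, so $\{f>g\}$ is an interval. Its endpoints $t_1<t_2$ are finite, because $f-g$ is orthogonal to affine functions. Therefore
$$v_e-\tfrac12=\int(t-t_1)(t-t_2)(f-g)\,dt<0,$$
and $r(x)<1$.

The moments of $P_x$ are continuous in $(x,\mu_1,\mu_2)\in\mathbb R^d\times\mathcal K_R^2$, because $w$ decays faster than any power. So $r$ is bounded away from $1$ on bounded sets of $x$, uniformly in $\mu_1,\mu_2$.

Lemma 2.2 for linear $H$ gives $|\mathbb E_xX-\mathbb E_0X|\le|x|/\sqrt2$. Also $\operatorname{Cov}_xX\le2I$. Hence $\frac12\mathbb E_x|X|^2\le\frac12|x|^2+C_1$ with $C_1=C_1(R)$. By (2.4),
$$\frac{|\nabla h(x)|^2}{1+\delta|x|^2}\le r(x)\,\frac{1+\delta C_1+\delta|x|^2/2}{1+\delta|x|^2}\,\max_i[h_i]^2.$$
On $\{|x|^2\le4C_1\}$ we have $r\le r_0<1$; choose $\delta$ with $r_0(1+\delta C_1)<1$. Outside this set the prefactor is at most $(1+3\delta C_1)/(1+4\delta C_1)<1$. ∎

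### 2.3 Pedigrees forget their founders

For $y\in(\mathbb R^d)^{2^k}$, define $\mu^y\in\mathcal K$ recursively by
$$\mu^y=G(\cdot-y)\ \text{ if }k=0,\qquad \mu^{(y',y'')}=\Phi(\mu^{y'},\mu^{y''}).$$
The map $y\mapsto\mu^y$ is continuous into $L^1$. Put $\|y\|^2=2^{-k}\sum_j|y_j|^2$. Let $\gamma_k=\Phi^k(G)$, which is $\mu^y$ for $y=0$.

Call $y\in(\mathbb R^d)^{2^{k+l}}$ *$(R,k)$-good* if each of its $2^l$ consecutive blocks of length $2^k$ has norm at most $R$.

**Lemma 2.4.** *For each $R$ there are $C$ and $\rho<1$ such that, for all $k,l$, every $(R,k)$-good $y\in(\mathbb R^d)^{2^{k+l}}$ satisfies $\|\mu^y-\gamma_{k+l}\|_1\le C\rho^l$.*

*Proof.* For $s\in[0,1]$ let $h^y=\partial_s\log\mu^{sy}$. At depth $0$ we have $\nabla h^y=y$. Differentiation under the Gaussian integrals shows that $h^{(y',y'')}$ is given, up to a constant, by (2.3) applied to $h^{y'},h^{y''}$ and $\mu^{sy'},\mu^{sy''}$. By (2.4) and induction, $|\nabla h^y|\le\|y\|$ for every $y$.

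By (2.1), the mean of $\mu^{sy}$ moves with speed $|\operatorname{Cov}(x,h^y)|\le2\|y\|$. The means of the $\gamma_k$ are bounded, because $\gamma_k(w)\ge c$ by Lemma 2.1, their covariances are bounded, and $w\to0$ at infinity. So there is $R'$ such that $\mu^{sy}\in\mathcal K_{R'}$ whenever $\|y\|\le R$.

Now let $y$ be good. Every sub-pedigree made of whole blocks has norm at most $R$. So Lemma 2.3, with $R'$, applies in each of the last $l$ generations and gives $[h^y]\le R\rho^l$. Since $\mu^{sy}(h^y)=0$, (2.1) yields
$$\|\partial_s\mu^{sy}\|_1\le\big(2\mu^{sy}(|\nabla h^y|^2)\big)^{1/2}\le C\rho^l.$$
Integrate over $s$. ∎

### 2.4 Convergence

Consider a solution of (D) or (F′). By Lemma 2.1, $n(w)\ge1/K$ along it for some $K$. The measures $wn/n(w)$ are therefore tight, and the densities $\Phi(n)$ form a precompact set in $L^1$. Closed convex hulls of compact sets are compact, so the orbit is precompact in both models.

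Let $\mathcal A$ be its $\omega$-limit set. From (D) or (F′),
$$\mathcal A\subset\overline{\operatorname{conv}}\,\Phi(\mathcal A),\qquad \nu(w)\ge1/K\quad(\nu\in\mathcal A).\tag{2.5}$$
These are the only properties of $\mathcal A$ that we use.

**Gaussian tails.** Let $S(u)=\sup_{\nu\in\mathcal A}\nu(we^{u\cdot x})/\nu(w)$. This function is locally bounded, since $W$ is superlinear. By (2.5), $w\le1$ and Fatou's lemma,
$$S(u)\le Ke^{|u|^2/2}S(u/2)^2.$$
Thus $N(u)=Ke^{-|u|^2}S(u)$ satisfies $N(u)\le N(u/2)^2$. Iterating until $|u|\le1$ gives $N(u)\le e^{C(1+|u|)}$. Hence $S(u)\le Ce^{2|u|^2}$.

For $\nu\in\mathcal A$ we can therefore write $\Phi(\nu)=G*\eta$ with $\eta(e^{u\cdot z})\le S(u/2)^2\le C^2e^{|u|^2}$. Integrating against $G_{1/4}(u)$ gives
$$\eta(e^{|z|^2/8})\le C_2.\tag{2.6}$$

**Representation by pedigrees.** Say that a probability measure $\Lambda$ on $(\mathbb R^d)^{2^k}$ *represents* $\mu$ at depth $k$ if $\mu=\int\mu^y\Lambda(dy)$. Put
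$$I(\Lambda)=\int e^{2^k\|y\|^2/8}\,\Lambda(dy).$$
We use two observations.

- If $\Lambda$ represents $\nu\in\mathcal A$ at depth $k$, then $\Phi(\nu)$ is represented at depth $k+1$ by
$$\Lambda'(dy',dy'')=\frac{\mu^{y'}(w)\mu^{y''}(w)}{\nu(w)^2}\Lambda(dy')\Lambda(dy'')\le K^2\,\Lambda\otimes\Lambda.$$
- Fix a depth, an open set $O$, and constants $c,c'$. The measures that have a representation with $I(\Lambda)\le c$ and $\Lambda(O)\le c'$ form a convex set. This set is closed, by Prokhorov's theorem and lower semicontinuity.

By (2.5), bounds of this type pass from $\Phi(\mathcal A)$ to $\mathcal A$. At depth $0$ we have (2.6), and at each step $K^2I(\Lambda')\le(K^2I(\Lambda))^2$. So every $\mu\in\mathcal A$ has a representation at depth $k$ with $I(\Lambda)\le(K^2C_2)^{2^k}$. By Markov's inequality there is $R$, independent of $k$, such that
$$\Lambda(\|y\|>R)\le e^{-2^k}.$$

Now take $l$ further steps. At each one, the probability of the open set of $y$ that are not $(R,k)$-good is multiplied by at most $2K^2$. Lemma 2.4 then gives
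$$\|\mu-\gamma_{k+l}\|_1\le C\rho^l+2(2K^2)^le^{-2^k}\qquad(\mu\in\mathcal A).$$
Let $k\to\infty$ and then $l\to\infty$. This shows that $\gamma_j\to\mu$.

The sequence $(\gamma_j)$ does not depend on the solution. Hence every solution converges to $\bar n=\lim\gamma_j\in\mathcal K$. By continuity $\bar n$ is a fixed point of $\Phi$, and it is the only one.

### 2.5 The rate

On signed measures of mass zero, the derivative $\mathcal L=D\Phi(\bar n)$ is
$$\mathcal Lf=\frac{2\,T(wf,w\bar n)}{\bar n(w)^2}-\frac{2f(w)}{\bar n(w)}\,\bar n.$$
Its range lies in the space $L^1_0$ of integrable functions of integral zero. It is compact, because $w$ is bounded and vanishes at infinity.

Let $f=h\bar n\in L^1_0$, with $h$ smooth and $\nabla h$ bounded. Up to a constant, $\mathcal Lf/\bar n$ is (2.3) with $h_i=h$ and $\mu_i=\bar n$. Lemma 2.3 and (2.1) give
$$\|\mathcal L^kf\|_1\le C_f\rho^k.\tag{2.7}$$

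Suppose that $W$ is $\alpha$-convex. By (2.2), $w\bar n$ is $\beta_j$-log-concave for all $j$, where $\beta_0=1/2$ and $\beta_{j+1}=\alpha+2\beta_j/(1+2\beta_j)$. These numbers increase to $\beta$. Lemma 2.2 then gives (2.7) with $\rho=2/(1+2\beta)$.

The functions $f$ in (2.7) form a dense subspace of $L^1_0$. The spectral projection of $\mathcal L$ for $\{|\lambda|\ge\rho\}$ has finite rank, so it maps this subspace onto its whole range. Hence $\|\mathcal L^k\|\le C\rho^k$ on that range. On the complementary subspace the spectral radius is less than $\rho$. So $\|\mathcal L^k\|\le C\rho^k$ everywhere, and $\|\mathcal L\|\le\rho$ for the equivalent norm $\sup_k\rho^{-k}\|\mathcal L^kf\|_1$.

Let $e$ be the distance from the solution to $\bar n$ in this norm. Once $e$ is small,
$$e_{k+1}\le\rho e_k+Ce_k^2\ \text{ for (D)},\qquad \frac{d^+e}{d\tau}\le-(1-\rho)e+Ce^2\ \text{ for (F}'\text{)}.$$
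Since $e\to0$, it decays exponentially and is therefore summable, or integrable. Inserting this in the same inequalities gives $e_k\le C\rho^k$ and $e\le Ce^{-(1-\rho)\tau}$. Finally, $\tau=\bar n(w)^2t+O(1)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Take $\sigma^2=1/2$, so that the equilibria without selection are $\Gamma_z=\Gamma(\cdot-z)$, with $\Gamma=G_1$. We expand the velocity of the mean trait in powers of the selection strength $\alpha$. The first two terms are gradients. The third is not, and we show that it can be prescribed along a ridge.

### 3.1 The expansion

For a polynomial $f$, let $\check f=e^{-\Delta/2}f$. This map sends monomials to Hermite polynomials, and $\Gamma*\check f=f$. The Hermite product formula says that $\check f\,\check g=(f\star g)^\vee$, where
$$f\star g=\sum_\gamma\frac{\partial^\gamma f\,\partial^\gamma g}{\gamma!}.$$
Put
$$\langle f,g\rangle=(f\star g)(0)=\int\check f\check g\,\Gamma,\qquad J(f,g)=\nabla(f\star g)(0)=\langle\nabla f,g\rangle+\langle f,\nabla g\rangle.$$
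Distinct monomials are orthogonal for $\langle\cdot,\cdot\rangle$.

For a polynomial $u(\xi)$, let $N_z[u]=(\check u\,\Gamma)(\cdot-z)$. Its Laplace transform is $u(\xi)e^{z\cdot\xi+|\xi|^2/2}$. If $u=1+O(|\xi|^2)$, then $N_z[u]$ has mass $1$ and mean $z$.

Write $Hu(\xi)=u(\xi/2)$. For a polynomial $A$, write $A_z=A(z+\cdot)$. Laplace transforms and the product formula give
$$T(N_z[u])=N_z[(Hu)^2],\qquad \check A\,N_z[u]=N_z[A_z\star u],\qquad \partial_{z_i}N_z[u]=N_z[\xi_iu].$$

Take for now $w=1+\alpha\check A$ in (F), or $m=-\alpha\check A$ in (M). Let $u=u(z,\xi)=1+O(|\xi|^2)$. The family $N_z[u]$ is invariant, with $\dot z=X(z)$, if
$$(X\cdot\xi)u+X\cdot\nabla_zu=\begin{cases}(Hu)^2-u+\alpha\big(A_z\star u-\langle A_z,u\rangle u\big)&\text{for (M)},\\[2pt] \big(Hu+\alpha H(A_z\star u)\big)^2-\big(1+\alpha\langle A_z,u\rangle\big)^2u&\text{for (F)}.\end{cases}\tag{3.1}$$
The terms of degree $0$ in $\xi$ cancel. Those of degree $1$ give
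$$X=\alpha J(A_z,u)\ \text{ for (M)},\qquad X=\alpha\big(1+\alpha\langle A_z,u\rangle\big)J(A_z,u)\ \text{ for (F)}.\tag{3.2}$$

We solve (3.1) modulo $\alpha^4$, with $u=1+\sum_{j=1}^3\alpha^ju_j$ and $X=\sum_{j=1}^3\alpha^jX_j$. At order $j$, the equation expresses $X_j\cdot\xi+(1-2H)u_j$ through earlier terms. On degrees $k\ge2$, the inverse of $1-2H$ is multiplication by
$$r_k=(1-2^{1-k})^{-1}.$$
So $u_j$ and $X_j=X_j(A)$ are uniquely determined polynomials, and they depend polynomially on $A$.

For $k\ge2$, put $b_k=r_k$ for (M) and $b_k=2^{1-k}r_k=r_k-1$ for (F). For $k\le1$, put $r_k=b_k=0$. Let $R$ and $B$ multiply the part of degree $k$ by $r_k$ and $b_k$ respectively.

The first order gives
$$X_1=\nabla A,\qquad u_1=BA_z.$$
Let $A_z^{(k)}$ be the part of $A_z$ of degree $k$. Since $\nabla_\xi A_z^{(k+1)}=\nabla_zA_z^{(k)}$, (3.2) gives
$$X_2=\nabla Q(A),\qquad Q(A)(z)=\tfrac12\sum_k(b_k+b_{k+1})\langle A_z^{(k)},A_z^{(k)}\rangle,$$
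with an additional term $\frac12A(z)^2$ in $Q$ for (F).

Now let $z$ be a point where $A(z)=0$ and $\nabla A(z)=0$. In degrees at least $2$, the second order of (3.1) reads
$$(1-2H)u_2=\begin{cases}(Hu_1)^2+A_z\star u_1&\text{for (M)},\\ (H(u_1+A_z))^2+2H(A_z\star u_1)&\text{for (F)}.\end{cases}$$
In both models, therefore,
$$X_3(z)=J\Big(A_z,\ B[A_z\star BA_z]+R\big[(HRA_z)^2\big]\Big).\tag{3.3}$$

### 3.2 The third-order term is arbitrary

**Proposition 3.1.** *Given $V$ and $\varepsilon$, there are $L,M>0$ and polynomials $A,P$ such that, for $\theta\in\mathbb S$,*
$$A((L+v)\theta)=-Mv^2+O(v^3),\qquad \big\|L\,(X_3(A)+\nabla P)^{\tan}(L\theta)-V(\theta)\big\|_{C^1(\mathbb S)}<\varepsilon/2.$$

*Proof.* We take a finite sum
$$A(z)=\sum_{k\ge2}c_k(z/L)\Big(\frac{|z|^2-L^2}{2L}\Big)^k,$$
where the $c_k$ are polynomials independent of $L$ and $c_2=-M$ is constant. The first property holds, and (3.3) applies at $z=L\theta$.

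**Step 1: large $L$.** Let $e$ be a unit tangent vector at $\theta$. Put $t=\theta\cdot\xi$ and $t'=e\cdot\xi$, and let
$$f(t)=\sum_kc_k(\theta)t^k,\qquad \dot f(t)=\sum_k\partial_ec_k(\theta)\,t^k.$$
Then
$$A_{L\theta}=f+L^{-1}\big(t'\dot f+\text{terms even in }t'\big)+O(L^{-2}).$$
The right side of (3.3) is a cubic map of $A_z$ that commutes with the reflection $t'\mapsto-t'$. So its $e$-component vanishes at order $0$, and only $t'\dot f$ contributes to it at order $L^{-1}$.

We compute with polynomials $g(t)+L^{-1}t'\dot g(t)$ modulo $L^{-2}$. Both the ordinary product and $\star$ obey the Leibniz rule for the dot. The factor $t'$ raises the degree by one. Hence $B$, $R$ and $H$ act on $\dot g$ as $B^+$, $R^+$ and $H/2$, where $B^+$ and $R^+$ have multipliers $b_{k+1}$ and $r_{k+1}$. Also,
$$e\cdot J\big(f+L^{-1}t'\dot f,\ g+L^{-1}t'\dot g\big)=L^{-1}\big(\langle\dot f,g\rangle+\langle f,\dot g\rangle\big).$$
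It follows that $L\,e\cdot X_3(L\theta)=\omega(e)+O(L^{-1})$, where
$$\begin{aligned}\omega(e)={}&\langle B\dot f,f\star Bf\rangle+\langle B^+f,\ f\star B^+\dot f+\dot f\star Bf\rangle\\&+\langle R\dot f,(HRf)^2\rangle+\langle R^+f,(HRf)(HR^+\dot f)\rangle.\end{aligned}\tag{3.4}$$
The error is $O(L^{-1})$ in $C^1(\mathbb S)$, because $X_3(L\theta)$ is a polynomial in $\theta$ and $L^{-1}$.

**Step 2: the coefficients of $\omega$.** The 1-form $\omega$ is a linear combination, with constant coefficients, of the forms $c_jc_k\,dc_i$.

Put $\tau_{ijk}=\langle t^i,t^j\star t^k\rangle$, the Gaussian integral of a product of three Hermite polynomials. It is symmetric in its indices. It is positive if $i+j+k$ is even and $i,j,k$ satisfy the triangle inequalities, and it is zero otherwise. The second line of (3.4) contributes only when one index is the sum of the other two. In particular, $c_jc_k\,dc_i$ occurs only if $\tau_{ijk}>0$.

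Suppose that $j\ne k$ and that the triangle inequalities are strict. Then the coefficient of $c_jc_k\,dc_i$ is
$$\tau_{ijk}\big[b_i(b_j+b_k)+b_{i+1}(b_{j+1}+b_{k+1})+b_{j+1}b_k+b_jb_{k+1}\big]=\tau_{ijk}\big[\Sigma_{ijk}-\delta_j\delta_k\big].\tag{3.5}$$
Here
$$\Sigma_{ijk}=b_ib_j+b_jb_k+b_kb_i+b_{i+1}b_{j+1}+b_{j+1}b_{k+1}+b_{k+1}b_{i+1}$$
is symmetric, and
$$\delta_k=b_k-b_{k+1}=\sum_{l\ge1}2^{l(1-k)}(1-2^{-l})\qquad(k\ge2)$$
is positive and strictly decreasing in $k$. The term $\delta_j\delta_k$ is what prevents $\omega$ from being exact.

**Step 3: choice of the $c_k$.** Choose a polynomial map $U:\mathbb R^d\to\mathbb R^d$ whose tangential part on $\mathbb S$ is within $\varepsilon/4$ of $V$ in $C^1$. For $\nu=1,\dots,d$, put
$$\lambda_\nu=\tau_{3,5\nu,5\nu+1}\,\delta_3\,(\delta_{5\nu+1}-\delta_{5\nu})\ne0.$$
Set
$$c_2=-M,\qquad c_3=M,\qquad c_{5\nu}=M^{-1/2}U_\nu/\lambda_\nu,\qquad c_{5\nu+1}=M^{-1/2}\theta_\nu,$$
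and let all other $c_k$ vanish. Only terms $c_jc_k\,dc_i$ with $i\ge5$ are nonzero. Taking $j\le k$, there are four cases.

- If $j,k\in\{2,3\}$, the term is exact.
- If $j,k\ge5$, the term is $O(M^{-3/2})$ in $C^1$.
- If $j=2$ and $k\ge5$, the triangle and parity conditions force $i=k$, so the term is exact.
- If $j=3$ and $k\ge5$, they force $\{i,k\}=\{5\nu,5\nu+1\}$ for some $\nu$, and (3.5) applies. The two terms with a given $\nu$ add up to $U_\nu\,d\theta_\nu$ plus an exact form.

Thus $\omega=\sum_\nu U_\nu\,d\theta_\nu+dP_M+O(M^{-3/2})$ for some polynomial $P_M$. Put $P(z)=-P_M(z/L)$. Choose $M$ large, and then $L$ large. ∎

### 3.3 Invariant manifolds

We use the following quantitative form of the Lyapunov–Perron construction.

**Lemma 3.2.** *Let $\mathcal M$ be a closed ball or a sphere. Let $\mathcal U=\mathcal M\times\{\|h\|\le\varrho\}$, where $h$ lies in a Banach space. Consider*
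$$\dot z=f(z,h),\qquad \dot h=-h+g(z,h).$$
*Assume that $f$ and $g$ have uniformly continuous derivatives, and that $f$ is tangent to $\mathcal M$ and vanishes near $\partial\mathcal M$. Assume also that on $\mathcal U$,*
$$\sup\|g\|<\varrho,\qquad\|D_hg\|\le\tfrac34,\qquad\|D_zg\|\le\kappa\le\tfrac18,\qquad\|f\|_{C^1}\le\varepsilon_0,$$
*where $\varepsilon_0=\varepsilon_0(\mathcal M)$ is small. Then $\mathcal U$ is forward invariant and contains an invariant $C^1$ graph $h=\psi(z)$, with $\|\psi\|<\varrho$ and $\|D\psi\|\le8\kappa$. Along solutions in $\mathcal U$, $\|h-\psi(z)\|$ decays at rate at least $1/8$.*

*Proof.* Forward invariance follows from $\sup\|g\|<\varrho$. On $8\kappa$-Lipschitz maps $\psi$ bounded by $\varrho$, define
$$\mathcal G\psi(z)=\int_{-\infty}^0e^sg(z_s,\psi(z_s))\,ds,$$
where $z_s$ solves $\dot z=f(z,\psi(z))$ with $z_0=z$.

By Gronwall's lemma, $z\mapsto z_s$ is $e^{C\varepsilon_0|s|}$-Lipschitz. So $\mathcal G\psi$ has Lipschitz constant at most $7\kappa/(1-C\varepsilon_0)\le8\kappa$. Replacing $\psi$ by $\psi'$ moves $z_s$ by at most $(e^{C\varepsilon_0|s|}-1)\|\psi-\psi'\|_\infty$. So $\mathcal G$ contracts the uniform norm by a factor $\frac34+C\varepsilon_0$. Its fixed point has an invariant graph.

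The same estimate shows that the differentiated map is a contraction in $D\psi$. The fibre contraction theorem [HP] then gives $\psi\in C^1$.

Finally, $e=h-\psi(z)$ satisfies
$$\dot e=-e+g(z,h)-g(z,\psi)-D\psi\,[f(z,h)-f(z,\psi)].$$
Hence $\frac{d^+}{dt}\|e\|\le(-\frac14+\varepsilon_0)\|e\|$. ∎

**The fitness function.** Fix $A,P,L,M$ from Proposition 3.1. From now on $\alpha\to0$, and constants may depend on these data. Put
$$A_\alpha=A-\alpha Q(A)+\alpha^2\big(P+DQ(A)[Q(A)]\big).$$
Let $u$ and $X$ be the expansions of §3.1 for $A_\alpha$. The corrections to $A$ cancel the second-order term, so that
$$X=\alpha\nabla A+\alpha^3\big(X_3(A)+\nabla P\big)+O(\alpha^4)\tag{3.6}$$
in $C^1$ on the ball $\mathcal B=\{|z|\le2L\}$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|x|\le|\log\alpha|$ and to $0$ for $|x|\ge2|\log\alpha|$. Put
$$a_\alpha=\chi\,\alpha\check A_\alpha-(1-\chi)\sqrt\alpha.$$
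For small $\alpha$, the function $a_\alpha+\sqrt\alpha$ belongs to $C_c^\infty$ and takes values in $[0,2\sqrt\alpha]$. Adding a constant to $m$ does not change (M), and multiplying $w$ by a constant only rescales time in (F). It therefore suffices to treat $m=-a_\alpha$ and $w=1+a_\alpha$.

The resulting vector field $\mathcal F$ is polynomial on the hyperplane $\{\int n=1\}$ of $E$. Its coefficients converge in norm to those of $T(n)-n$.

Let $\mathcal N(z)=N_z[u(z,\cdot)]$. This is a Gaussian times a polynomial. So replacing $\alpha\check A_\alpha$ by $a_\alpha$ changes $\mathcal F(\mathcal N(z))$ by less than any power of $\alpha$. By (3.1),
$$\mathcal F(\mathcal N(z))=D\mathcal N(z)X(z)+O(\alpha^4)\quad\text{in }C^1(\mathcal B;E).\tag{3.7}$$

**Reduction to the mean trait.** Write $n=\mathcal N(z)+h$, where $z$ is the mean of $n$. Then $h$ lies in the fixed space
$$E_0=\Big\{h\in E:\ \textstyle\int h=0,\ \int xh=0\Big\}.$$
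The equation takes the form of Lemma 3.2, with
$$f=\int x\,\mathcal F(n)\,dx,\qquad g=h+\mathcal F(n)-D\mathcal N(z)f.$$
As $\alpha\to0$, we have $f\to0$ and $g\to\mathcal L_zh+T(h)$ in $C^2$ on bounded sets, where $\mathcal L_zh=2T(\Gamma_z,h)$.

For $z_1,\dots,z_k\in\mathcal B$ and $k\ge1$,
$$\mathcal L_{z_1}\cdots\mathcal L_{z_k}h=2^k\int G_{1-4^{-k}}\Big(\cdot-\sum_j2^{-j}z_j-2^{-k}y\Big)h(y)\,dy.$$
For $h\in E_0$, we may subtract from the kernel its first-order Taylor polynomial in $y$. The remainder has $E$-norm at most $C|2^{-k}y|^2$. This follows from Taylor's formula if $|2^{-k}y|\le1$, and from the triangle inequality otherwise. So the product has norm at most $C2^{-k}$ on $E_0$.

Give $E_0$ the equivalent norm $\sup2^k\|\mathcal L_{z_1}\cdots\mathcal L_{z_k}h\|_E$, where the supremum is over $k\ge0$ and $z_j\in\mathcal B$. Then $\|\mathcal L_z\|\le1/2$ for every $z\in\mathcal B$.

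By (3.7), $g(\cdot,0)$ and $f(\cdot,0)-X$ are $O(\alpha^4)$ in $C^1$. In the equation for $z$, multiply $f$ by a cutoff that equals $1$ for $|z|\le3L/2$ and vanishes near $\partial\mathcal B$. Lemma 3.2 then applies with $\varrho=C\alpha^4$, for a large $C$, and $\kappa=O(\alpha^4)$. We obtain an attracting invariant graph $h=\psi(z)$ with $\|\psi\|_{C^1}=O(\alpha^4)$. On this graph, near $|z|=L$, the velocity $\dot z$ has the expansion (3.6) in $C^1$.

**Reduction to the sphere.** Write $z=(L+v)\theta$ and $Y=X_3(A)+\nabla P$. On the graph,
$$\dot v=-2M\alpha v+\alpha\,O(v^2)+O(\alpha^3),\qquad \dot\theta=\alpha\,O(v^3)+\frac{\alpha^3}{L+v}Y^{\tan}\big((L+v)\theta\big)+O(\alpha^4).$$
In the time variable $2M\alpha t$, Lemma 3.2 applies on $\mathcal M=\mathbb S$, with $\varrho=C'\alpha^2$ for a large $C'$ and $\kappa=O(\alpha^2)$. It gives an invariant graph $v=\psi_1(\theta)$ with $\|\psi_1\|_{C^1}=O(\alpha^2)$. On it,
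$$\dot\theta=\alpha^3L^{-2}\big(L\,Y^{\tan}(L\theta)+O(\alpha)\big)\quad\text{in }C^1(\mathbb S).$$
Define $\iota(\theta)=\mathcal N(z)+\psi(z)$ at $z=(L+\psi_1(\theta))\theta$. By Proposition 3.1, assertions 1 and 3 hold for small $\alpha$.

**Attraction.** The estimate for $\dot v$ holds throughout $\mathcal O=\{\|h\|\le C\alpha^4,\ |v|\le C'\alpha^2\}$. So $\mathcal O$ is a forward invariant neighbourhood of $\iota(\mathbb S)$, on which the cutoff in $z$ has no effect. In $\mathcal O$, $\|h-\psi(z)\|$ decays exponentially. The last computation in the proof of Lemma 3.2 also gives
$$\tfrac{d^+}{dt}|v-\psi_1(\theta)|\le-\tfrac{M\alpha}4|v-\psi_1(\theta)|+C\|h-\psi(z)\|.$$
This proves assertion 2, uniformly on $\mathcal O$.

**Positivity.** It remains to check that $\iota(\theta)\ge0$. Let $n^\theta$ be the normalised positive part of $\mathcal N(L\theta)$. It differs from $\mathcal N(L\theta)$ by less than any power of $\alpha$, so it lies in $\mathcal O$. The solutions starting from $n^\theta$ remain nonnegative and approach $\iota(\mathbb S)$ uniformly in $\theta$.

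The map that sends $\theta$ to the direction of the mean at time $t$ is homotopic to the identity of $\mathbb S$, so it is onto. Letting $t\to\infty$ shows that every point of $\iota(\mathbb S)$ is a limit of probability densities. This proves Theorem 2. ∎

The argument is unaffected if $a_\alpha$ is changed by $O(\alpha^4)$ in the uniform norm. Assertions 1–3 therefore hold on an open set of bounded fitness functions.

## 4. Proof of Theorem 3

We use the Hopf bifurcation theorem in the following form [HI, Chapters 2–3]. Consider a smooth one-parameter family of vector fields on a Banach space, with a smooth branch of equilibria. Suppose that a pair of simple nonreal eigenvalues crosses the imaginary axis with nonzero speed, while the rest of the spectrum stays away from that axis. Then there are nonconstant periodic solutions arbitrarily close to the crossing point.

Take $\sigma=1$. It suffices to find a periodic solution of $\partial_\tau n=\Phi(n)-n$. We work in $Y=L^1(\mathbb R)\cap C_b^1(\mathbb R)$, and at first we allow $w$ to be an atomic measure.

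**Six points.** Let $(x_0,x_1,x_2)=L(1,\sqrt2,\sqrt3)$ and $e_i=2x_i-x_{i+1}$, with indices modulo $3$. The $x_i$ are linearly independent over $\mathbb Q$. Reducing coordinates modulo $2$ shows that the only nontrivial midpoint relations among these six points are
$$x_i=\tfrac12(x_{i+1}+e_i).$$

Let $F=\sum_i(p\,\delta_{x_i}+q\,\delta_{e_i})$, with $p,q>0$ and $3p+3q=1$. We use $\vartheta=p/(p+2q)$ as the parameter. Put $\bar n=T(F)$ and $w=F/\bar n$. Then $w\bar n=F$, so $\Phi(\bar n)=\bar n$.

**The spectrum.** List the six points as $y_j$, with masses $F_j$. The derivative
$$D\Phi(\bar n)f=2T(wf,F)-2\Big(\int wf\Big)\bar n$$
depends only on the six numbers $f(y_j)/\bar n(y_j)$. So its nonzero eigenvalues, with multiplicity, are those of the matrix $(2P_{jk}-2F_k)$, where
$$P_{jk}=\frac{F_k\,T(\delta_{y_k},F)(y_j)}{\bar n(y_j)}$$
is a stochastic matrix. These are the eigenvalues of $2P$, with one copy of the eigenvalue $2$ replaced by $0$.

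As $L\to\infty$, the matrix $P$ converges, smoothly in $\vartheta$, to the following Markov chain. Each $e_i$ is absorbing. From $x_i$ the chain stays put with probability $\vartheta$, and moves to $x_{i+1}$ or to $e_i$ with probability $(1-\vartheta)/2$ each.

The eigenvalues of this chain are $1,1,1$ and $\vartheta+(1-\vartheta)\zeta/2$ with $\zeta^3=1$. So the spectrum of $D\Phi(\bar n)-I$ consists of $-1$ and five eigenvalues that converge to
$$1,\qquad1,\qquad\vartheta,\qquad\frac{5\vartheta-3}2\pm i\,\frac{\sqrt3}2(1-\vartheta).$$
For a fixed large $L$, the Hopf hypotheses therefore hold at some $\vartheta$ near $3/5$.

**Smoothing.** Replace $w$ by $w_\eta=\eta+\varphi_\eta*w$, where $\varphi_\eta$ is a nonnegative mollifier supported in $[-\eta,\eta]$. Then $w_\eta=\eta(1+a)$ with $0\le a\in C_c^\infty$.

The map $y\mapsto G_1(\cdot-y)$ is bounded and Lipschitz into $Y$. Hence the bilinear map $T(w_\eta n,w_\eta n')$ and the linear form $n(w_\eta)$ converge in operator norm on $Y$ as $\eta\to0$, together with their derivatives in $\vartheta$. The branch of equilibria and the transversal crossing therefore persist. For small $\eta$ we obtain a nonconstant periodic solution close to $\bar n$ in $Y$.

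**Positivity.** By periodicity,
$$n_\tau=\int_0^\infty e^{-s}\Phi(n_{\tau-s})\,ds,$$
so $n_\tau$ has mass $1$. Since it is close to $\bar n$, it is positive on the support of $\varphi_\eta*w$. The negative parts thus satisfy $(w_\eta n)_-=\eta\,n_-$, and so $\|\Phi(n)_-\|_1\le C\eta\|n_-\|_1$ with $C$ independent of $\eta$. Taking the supremum over a period gives $n_-=0$ when $C\eta<1$. ∎

## 5. Proof of Theorem 4

Take $\sigma=1$. A probability density $n$ is a steady state of (M) if $T(n)=(m+\lambda)n$ for some constant $\lambda$.

Our mortality will be large outside a thin cone, and will increase slowly along the axis of the cone. One population lives near the apex, where mortality is lowest. The other lives at the wide end, where more offspring land inside the cone.

Write $x=(z,y)\in\mathbb R\times\mathbb R^{d-1}$. For a large $L$ and $j\ge1$, put
$$K=\{0\le z\le L,\ |y|\le z\},\qquad\ell(z)=1+\frac{(z-1)_+}L,$$
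$$M_j(x)=\ell(z)+j\operatorname{dist}(x,K)^{d+1}+\frac{|x|^2}j.$$
Each $M_j$ is strongly convex. It is at least $M_*=\ell+\operatorname{dist}(\cdot,K)^{d+1}$, and $1/M_*$ is integrable. Below, $c$ and $C$ depend only on $d$.

**Step 1: a one-dimensional problem.** The fitness $w(z)=z^{d-1}\ell(z)^{-1}\mathbf 1_{[0,L]}(z)$ is log-concave, and $w'\ge1/2$ on $(1,L)$. Let $\bar n$ be its unique equilibrium, given by Theorem 1, and let $\bar z\in[0,L]$ be its mean.

By §2.4, $\bar n\in\mathcal K$. So its mixing measure has variance at most $1$, which gives $\bar n\ge c$ on $[\bar z-3,\bar z+3]$. By (2.1), $\bar n(|z-\bar z|>r)\le2e^{-r^2/4}$.

Since $T$ preserves means, $\int(z-\bar z)w\bar n=0$. In terms of the nondecreasing function $w^*(z)=w(\min(z,L))$, this reads
$$\int(z-\bar z)\big(w^*(z)-w^*(\bar z)\big)\bar n\,dz=w(L)\int_L^\infty(z-\bar z)\bar n\,dz.$$
Suppose that $\bar z\le L/2$. The left side is at least $c$, by the contribution of $[\bar z+2,\bar z+3]$. The right side is at most $CL^de^{-L^2/16}$. This is impossible for large $L$. Therefore
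$$\bar z>L/2,\qquad\bar n(w)\ge c\,w(L/2-1)\ge cL^2.\tag{5.1}$$

**Step 2: a steady state at the wide end.** For a probability density $F$ on $\mathbb R^d$, let $(Z,Y)$ be the midpoint of two independent samples from $F$. Put
$$Q_jF(z,y)=\frac{\mathbb E\big[e^{-(z-Z)^2/2}\,e^{-|y-Y|^2/(2j^2)}\big]}{\sqrt{2\pi}\,M_j(z,y)}.$$
On the closed convex set $\{F(K)\ge1/2\}$, the integral $\int Q_jF$ is bounded below uniformly in $j$. Moreover,
$$\int_{K^c}Q_jF\le\int_{K^c}\frac1{M_j}\longrightarrow0.$$
So for large $j$, the continuous map $F\mapsto Q_jF/\int Q_jF$ preserves this set. Its image is precompact in $L^1$, because the numerators are uniformly bounded and uniformly Lipschitz. Schauder's theorem gives $F_j$ and $\Lambda_j>0$ with $Q_jF_j=\Lambda_jF_j$.

By the same compactness, along a subsequence $F_j\to F$ in $L^1$ and $\Lambda_j\to\Lambda$. Let $F^z$ be the $z$-marginal of $F$, and let $b=T(F^z)$ in dimension one. In the limit, $\Lambda F=\mathbf 1_K\,b(z)/\ell(z)$.

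Integrating in $y$ gives $\Lambda F^z=v_{d-1}\,wb$, where $v_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$. So $b$ is an equilibrium for $w$, and $b=\bar n$ by Theorem 1. By (5.1), $\Lambda\ge cL^2$, and $F^z$ has mean greater than $L/2$.

Define
$$\lambda_j=\frac{\Lambda_j}{(2\pi j^2)^{(d-1)/2}},\qquad m_j(z,y)=\lambda_j\big(M_j(z,jy)-1\big),\qquad n_j(z,y)=j^{d-1}F_j(z,jy).$$
Then $m_j\ge0$ is strongly convex, and a change of variables gives $T(n_j)=(m_j+\lambda_j)n_j$. By Fatou's lemma and Jensen's inequality,
$$\liminf_j\,n_j(e^{|x|})\ge e^{L/2}.\tag{5.2}$$

**Step 3: a steady state at the apex.** Let $\mathcal C$ be the closed convex set of probability densities with $n(e^{|x|})\le e^3+1$. For $n\in\mathcal C$, we have $T(n)\le Ce^{-2|x|}$ everywhere and $T(n)\ge c$ on $\{|x|\le2\}$.

On $K\cap\{z<1\}$ we have $M_j-1\le2/j$. Hence
$$\int_{|x|\le2}\frac{dx}{m_j}\ge\frac{cj}{\Lambda_j}\longrightarrow\infty.$$
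So for large $j$ there is a unique $\lambda(n)>0$ such that
$$\Theta(n)=\frac{T(n)}{m_j+\lambda(n)}$$
has mass $1$. The number $\lambda(n)$ depends continuously on $n\in\mathcal C$ and stays in a compact subset of $(0,1]$. Thus $\Theta$ is continuous and has precompact image.

If $|x|>3$, then $(z,jy)$ lies in the set $\{|z|>2\}\cup\{|y|>2\}$, on which $1/(M_*-1)$ is integrable. Dominated convergence gives
$$\limsup_j\int_{|x|>3}\frac{e^{-|x|}}{m_j}\,dx\le\frac C\Lambda\int_2^Le^{-z}\,\frac{Lz^{d-1}}{z-1}\,dz\le\frac CL.$$
Choose $L$ large, and then $j$ large. Then $\Theta(n)(e^{|x|})\le e^3+1$ for all $n\in\mathcal C$. Schauder's theorem gives a steady state in $\mathcal C$, which differs from $n_j$ by (5.2).

Both steady states have the form $T(n)/(m_j+\lambda)$ with $\lambda>0$, so both are positive and continuous. ∎
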